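\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[K\"ahler immersions of Teichm\"uller space]
{The Weil--Petersson metric is not projectively induced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Teichm\"uller space of a closed surface of genus at least $2$, with any
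constant multiple of the Weil--Petersson metric, is shown to have no holomorphic
isometric immersion, even locally, into a complex space form of finite or
infinite dimension. This settles Calabi's immersion problem for this metric.
The answer is opposite to the one known for the universal Teichm\"uller space.
We derive it from a property of the renormalized volume $V$ of quasi-fuchsian
manifolds: there is no $c>0$ for which the kernel $e^{-cV}$ is positive definite.
\end{abstract}
\maketitle

\section{Introduction}

A K\"ahler metric is \emph{projectively induced} if it is the pull-back of the
Fubini--Study metric by a holomorphic immersion into $\CP^N$, where
$N\leq\infty$ and $\CP^\infty$ is the projective space of $\ell^2$. The problem
of deciding which manifolds have a holomorphic isometric immersion (a
\emph{K\"ahler immersion}) into $\CP^N$, $\bC^N$ or $\CH^N$ goes back to Bochner
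\cite{Boc} and Calabi \cite{Cal}. Calabi reduced it to the positivity of the
infinite matrix of Taylor coefficients of a distinguished potential, the
\emph{diastasis}. His criterion has been carried through mostly for metrics with
many symmetries or with an explicit potential; see the book \cite{LZ}, and
\cite{CLM} for a recent example.

We solve this problem for the Weil--Petersson metric $g_\WP$ on the
Teichm\"uller space $\cT$ of a closed oriented surface $S$ of genus $g\geq 2$.
To our knowledge, it was not known in any genus whether some multiple of $g_\WP$
is projectively induced.

The neighboring results suggest that large multiples should be. By a theorem of
Wolpert \cite{Wo85}, a multiple of the Weil--Petersson \emph{class} is the
hyperplane class of a projective embedding of the compactified moduli space.
The Weil--Petersson metrics of polarized abelian varieties and K3 surfaces come
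from bounded symmetric domains, on which all large multiples are projectively
induced \cite{LZ}. For those domains (leaving aside elliptic curves), immersions
into flat Hilbert space are excluded in \cite[Theorem 4.4]{KD}. The closest case
is the identity component $\cT_0(1)$ of the universal Teichm\"uller space. The
period map of Kirillov and Yuriev \cite{KY}, as extended by Takhtajan and Teo
\cite{TT06}, shows that a multiple of its Weil--Petersson metric is projectively
induced. Moreover, Nag and Verjovsky \cite{NV} recovered $g_\WP$ from the
universal metric by regularizing a divergent integral.

The diastasis of $g_\WP$ has a three-dimensional meaning. For $X,Y\in\cT$, let
$V(X,Y)$ be the renormalized volume of the quasi-fuchsian manifold with
conformal boundary $X\sqcup\overline Y$. By work of Takhtajan and Teo
\cite{TT03} and of Krasnov and Schlenker \cite{KS}, it is a K\"ahler potential
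in each variable, and their variation formula identifies it with a multiple of
the diastasis. A symmetric real kernel $k$ is called \emph{positive definite} if
all the matrices $(k(X_i,X_j))_{i,j}$ are positive semidefinite. For
$k=e^{-cV}$ with $c>0$, the condition on $2\times2$ matrices is the inequality
$V\geq 0$, which is known to hold \cite{BBB}. Our main result says that the
condition always fails for some larger matrix.

\begin{theorem}\label{main}
Let $g\geq2$. For every $c>0$ there exist $X_1,\dots,X_m\in\cT$ such that the
matrix $\big(e^{-cV(X_i,X_j)}\big)_{i,j}$ has a negative eigenvalue.
\end{theorem}

The argument has three parts. Averaging over the powers of a Dehn twist, we
replace quasi-fuchsian manifolds by manifolds with a rank-$2$ cusp. Positivity
would pass to the resulting limit kernel. Next, when the surface which separates
the two ends of the cusped manifold is totally geodesic, each end can be deformed
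in one complex parameter without affecting the other. This forces equality in the
Cauchy--Schwarz inequality along a family of complex curves in $\cT$. The model
for this step is the volume inequality of Agol, Storm and Thurston \cite{AST},
read as a Cauchy--Schwarz inequality by Calegari, Freedman and Walker \cite{CFW}.
For a positive definite kernel, such equalities produce many holomorphic
functions which are constant on the curves. In the last part we show, by a
residue computation near a nodal surface, that there are too few functions of
this kind.

Theorem \ref{main} gives the answer to Calabi's problem.

\begin{theorem}\label{imm}
Let $g\geq 2$ and $\lambda>0$. No nonempty open subset of $(\cT,\lambda g_\WP)$
admits a K\"ahler immersion into $\CP^N$, $\bC^N$ or $\CH^N$, for any
$N\leq\infty$. Nor does it admit one into $\cT_0(1)$ with its Weil--Petersson
metric, or into a complex manifold with its Bergman metric.
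\end{theorem}

The limit kernel also rules out indefinite projective spaces of finite dimension.

\begin{theorem}\label{indef}
Let $g\geq2$, let $U\subset\cT$ be a nonempty open set, and let $\mathfrak h$ be
a Hermitian form of any signature on $\bC^N$, $N<\infty$. There is no holomorphic
map $f:U\to\bC^N$ with $\mathfrak h(f,f)>0$ such that
$i\partial\bar\partial\log\mathfrak h(f,f)$ is a nonzero constant multiple of the
Weil--Petersson form.
\end{theorem}

The Weil--Petersson form of a family of Calabi--Yau manifolds has a potential of
this type \cite{Ti}. Thus $g_\WP$ does not come from such a family, even locally
and up to scale.

\section{Renormalized volume and diastasis}

Let $Q(X)$ be the space of holomorphic quadratic differentials on $X\in\cT$. We
identify it with the holomorphic cotangent space through the pairing
$\int_X\phi\mu$ with Beltrami differentials. The complex projective structures on
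$X$ form an affine space $P(X)$ over $Q(X)$, differences being given by the
Schwarzian derivative. These spaces are the fibers of a holomorphic affine bundle
$\cP\to\cT$. The holonomy map from $\cP$ to the
$\mathrm{PSL}_2(\bC)$-character variety is holomorphic, and it is injective on
each fiber; see \cite{Du}.

A map in two variables will be called \emph{sesquiholomorphic} if it is
holomorphic in the first and antiholomorphic in the second. We often use the
identity principle: a sesquiholomorphic function on $U\times U$, with $U$
connected, vanishes if it vanishes on the diagonal.

Let $M(X,Y)$ be the quasi-fuchsian manifold with conformal boundary
$X\sqcup\overline Y$. Denote by $\sigma(X,Y)\in P(X)$ the projective structure
which it induces on $X$, and by $\rho(X,Y)$ its holonomy. The characters of
$\rho(X,Y)$ and $\rho(Y,X)$ are complex conjugate. We need the following
classical facts \cite{Be,McM}:
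\begin{itemize}
\item[(B1)] The map $\sigma:\cT\times\cT\to\cP$ is sesquiholomorphic.
\item[(B2)] For fixed $X$, the Bers embedding $Y\mapsto\sigma(X,Y)$ is a
diffeomorphism onto an open subset of $P(X)$. In the hyperbolic supremum norm,
$\|\sigma(X,Y)-\sigma(X,X)\|\leq 3/2$.
\end{itemize}
They also hold for punctured surfaces, where $Q(X)$ consists of the differentials
with at most simple poles at the punctures.

Up to an additive constant, the renormalized volume $V(X,Y)$ of $M(X,Y)$ is
\[
\Vol(M_0)-\tfrac14\int_{\partial M_0}H,
\]
where $M_0\subset M(X,Y)$ is bounded by leaves of the equidistant foliations
determined by the hyperbolic metrics at infinity, and $H$ is the sum of the
principal curvatures. The constant is fixed by $V(X,X)=0$. The function $V$ is
symmetric, and invariant under the diagonal action of the mapping class group.
By \cite{TT03,KS} (see also \cite{BBB}), there is a real constant $\kappa\neq0$
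such that
\begin{equation}\label{var}
\partial_XV(X,Y)=\kappa\big(\sigma(X,Y)-\sigma(X,X)\big),
\end{equation}
and the form $\omega:=i\partial_X\bar\partial_XV(X,Y)$ is a positive constant
multiple of the Weil--Petersson form, independent of $Y$. It follows from
\eqref{var}, (B1) and (B2) that $V$ is real-analytic, and that
\begin{equation}\label{lip}
|V(X,Y)-V(X',Y)|\leq C_g\, d_\WP(X,X').
\end{equation}

The next lemma states that $V$ is the diastasis of $\omega$. It is a restatement
of \eqref{var}, close to the holomorphic extension of the Weil--Petersson metric
to quasi-fuchsian space in \cite{LS}.

\begin{lemma}\label{dia}
Let $U\subset\cT$ be a ball and $c\in\bR$. Let $\Phi$ be a sesquiholomorphic
function on $U\times U$ such that $X\mapsto\Phi(X,X)$ is real and
$i\partial\bar\partial\Phi(X,X)=c\omega$. Then
\[
cV(X,Y)=\Phi(X,X)+\Phi(Y,Y)-2\re\Phi(X,Y).
\]
\end{lemma}
\begin{proof}
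Call the right-hand side $D(X,Y)$, and let $\Phi_1$ be the differential of $\Phi$
in its first variable. Fix $Y_0\in U$. The map
\[
s(X,Y):=c\kappa\big(\sigma(X,Y)-\sigma(X,Y_0)\big)+\Phi_1(X,Y)\in Q(X)
\]
is sesquiholomorphic, and $\partial_X(cV-D)=s(X,Y)-s(X,X)$ by \eqref{var}. As
functions of $X$, both $cV$ and $D$ are potentials for $c\omega$. Hence
$X\mapsto s(X,X)$ is holomorphic, and the identity principle gives
$s(X,Y)=s(X,X)$. So the real function $cV-D$ does not depend on $X$. It vanishes
at $X=Y$.
\end{proof}

\section{Plumbing}\label{plu}

Fix a nonseparating simple closed curve $\gamma\subset S$. Let $T$ be the Dehn
twist along $\gamma$, and let $R:=S\setminus\gamma$, a surface of genus
$g-1\geq1$ with two punctures $p_\pm$. We recall the plumbing construction in
horocyclic coordinates, following Kra \cite{Kra} and Earle and Marden \cite{EM}.

For $Z,Z'$ in the Teichm\"uller space $\cT_R$ of $R$, let $\Gamma=\Gamma(Z,Z')$ be
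the quasi-fuchsian group uniformizing $Z$ and $\overline{Z'}$. Let $\Omega$ be the
invariant domain with $\Omega/\Gamma=Z$. For each puncture, choose a M\"obius
coordinate $u_\pm$ on the Riemann sphere in which a fixed peripheral subgroup
acts by integer translations, and in which $p_\pm$ is approached from $\Omega$ as
$\im u_\pm\to+\infty$. We normalize $u_\pm$ to vanish at the attracting fixed
point of a fixed non-peripheral element of $\pi_1(R)$. Then
\[
z_\pm:=e^{2\pi iu_\pm}
\]
is a local coordinate centered at $p_\pm$, which depends sesquiholomorphically on
$(Z,Z')$.

If $Z'=Z$, then $u_\pm$ maps $\Omega$ onto the upper half-plane, and the two cusp
regions $\{\im u_\pm>1\}/\bZ$ embed disjointly in $Z$. Put $r:=e^{-4\pi}$. By
continuity, there is a ball $O\subset\cT_R$ such that, for all $Z,Z'\in O$, the
sets $\{|z_\pm|<r\}$ are disjoint coordinate disks.

Let $\im\tau>4$ and $t:=e^{2\pi i\tau}$, so that $|t|<r^2$. Remove from $Z$ the
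two sets $\{|z_\pm|\leq|t|/r\}$, and glue the annuli $\{|t|/r<|z_\pm|<r\}$ by
\[
z_+z_-=t,\qquad\text{that is,}\qquad u_++u_-=\tau \mod\bZ.
\]
The gluing map is M\"obius in the coordinates $u_\pm$. The projective structure
of $\Omega/\Gamma$ therefore descends to the resulting closed surface of genus
$g$. The parameter space is simply connected, so these surfaces can be marked
continuously by $S$, compatibly with the marking of $R$. We obtain
\[
X(Z,Z',\tau)\in\cT,\qquad p(Z,Z',\tau)\in P\big(X(Z,Z',\tau)\big),
\]
both holomorphic in $(Z,\tau)$ and antiholomorphic in $Z'$. On $\pi_1(R)$, the
holonomy of $p(Z,Z',\tau)$ is the marked group $\Gamma(Z,Z')$. For $Z\in O$ we
define the complex curve
\[
L_Z:=\{X(Z,Z,\tau);\ \im\tau>4\}\subset\cT.
\]

\section{Geometrically finite manifolds with a totally geodesic surface}

Consider the drilled product $N:=(S\times[-1,1])\setminus(\gamma\times\{0\})$. We
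use the following known result.

\begin{theorem}\label{KT}
For all $X,Y\in\cT$, the interior of $N$ carries a unique marked geometrically
finite hyperbolic structure $N(X,Y)$ without rank-$1$ cusps whose conformal
boundary is $X$ on $S\times\{1\}$ and $\overline Y$ on $S\times\{-1\}$. As
$k\to\pm\infty$, the representations $\rho(X,T^kY)$ converge, up to conjugation,
to the restriction of the holonomy of $N(X,Y)$ to $\pi_1(S\times\{1\})$.
\end{theorem}

The parametrization by the conformal boundary is part of the deformation theory
of Kleinian groups \cite{Mar}. The limit was found by Kerckhoff and Thurston
\cite{KT}; see also \cite{Br}. It is a case of hyperbolic Dehn filling for
geometrically finite manifolds \cite{BO,Co}.

Let $\sigma_\infty(X,Y)\in P(X)$ be the projective structure which $N(X,Y)$
induces on $S\times\{1\}$, and let $\rho_\infty(X,Y)$ be its holonomy.

\begin{lemma}\label{conv}
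As $|k|\to\infty$, $\sigma(X,T^kY)$ converges to $\sigma_\infty(X,Y)$, locally
uniformly on $\cT\times\cT$. In particular $\sigma_\infty$ is sesquiholomorphic,
and $\sigma_\infty(X,TY)=\sigma_\infty(X,Y)$.
\end{lemma}
\begin{proof}
By (B1) and (B2), the maps $(X,Y)\mapsto\sigma(X,T^kY)$ form a normal family. For
fixed $(X,Y)$, Theorem \ref{KT} shows that every accumulation point in $P(X)$ has
holonomy $\rho_\infty(X,Y)$. Since holonomy is injective on $P(X)$, that point is
$\sigma_\infty(X,Y)$.
\end{proof}

\begin{prop}\label{geod}
Let $Z\in O$ and $X=X(Z,Z,\tau)$. Then $\sigma_\infty(X,Y)=p(Z,Z,\tau)$ for every
$Y\in L_Z$.
\end{prop}
\begin{proof}
We first take $Y=X$, and build $N(X,X)$ from the fuchsian manifold
$\bH^3/\Gamma$, where $\Gamma=\Gamma(Z,Z)$. Extend $u_\pm$ to upper half-space
coordinates $(u_\pm,x_\pm)$, $x_\pm>0$, and put $b:=\frac12\im\tau>2$. The sets
\[
\{x_\pm>1\ \text{ or }\ |\im u_\pm|>b\}/\bZ
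\]
are disjoint standard neighborhoods of the two rank-$1$ cusps, in the union of
$\bH^3/\Gamma$ with its conformal boundary. Their complement is compact. It is
homeomorphic to $R_0\times[-1,1]$, where $R_0$ is a compact core of $R$. Each
component of $\partial R_0\times[-1,1]$ consists of three annuli: an upper one in
$\{\im u_\pm=b\}$, a middle one in $\{x_\pm=1\}$, and a lower one in
$\{\im u_\pm=-b\}$.

Remove from the fuchsian manifold the sets $\{|\im u_\pm|>b\}/\bZ$. This creates
two upper and two lower totally geodesic faces. Glue the upper faces, respectively
the lower faces, by the isometries
\[
(u_-,x_-)=(\tau-u_+,x_+),\qquad\text{respectively}\qquad
(u_-,x_-)=(\bar\tau-u_+,x_+).
\]
Both maps preserve the height. Hence the two pieces
$(\bR/\bZ)\times[-b,b]\times(1,\infty)$ lying above height $1$ form a complete
rank-$2$ cusp. The complement of this cusp, with the conformal boundary included,
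is obtained from $R_0\times[-1,1]$ by gluing the upper annuli to each other and
the lower annuli to each other. It is compact, and homeomorphic to the complement
of a tubular neighborhood of $\gamma\times\{0\}$ in $S\times[-1,1]$. We have thus
obtained a complete geometrically finite structure on the interior of $N$,
without rank-$1$ cusps.

By construction, its upper boundary is $X$, with the projective structure
$p(Z,Z,\tau)$. The reflection $u_\pm\mapsto\bar u_\pm$ descends to an isometry
which exchanges the two ends and fixes a totally geodesic copy of $Z$. Choose the
identification with $N$ so that it extends the marking of $X$ and turns this
isometry into the reflection of $[-1,1]$. The lower boundary is then
$\overline X$, so the structure is $N(X,X)$. Therefore
$\sigma_\infty(X,X)=p(Z,Z,\tau)$.

For general $Y\in L_Z$, note that the map
\[
(\tau,\tau')\longmapsto
\sigma_\infty\big(X(Z,Z,\tau),X(Z,Z,\tau')\big)-p(Z,Z,\tau)
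\]
is sesquiholomorphic. It vanishes on the diagonal, and hence everywhere.
\end{proof}

\section{The renormalized volume along a Dehn twist}

Fix $X_0\in\cT$, and set
\[
V_k(X,Y):=V(X,T^kY),\qquad v_k:=V_k(X_0,X_0).
\]
Symmetry and invariance give $V_k(X,Y)=V_{-k}(Y,X)$, so $v_k=v_{-k}$. The twist
$T$ fixes the points of the Weil--Petersson completion where $\gamma$ is pinched
\cite{Mas}, so its orbits are bounded for $d_\WP$. By \eqref{lip},
\begin{equation}\label{bdd}
\sup_{k\in\bZ}|V_k(X,Y)|<\infty\qquad\text{for all }X,Y\in\cT.
\end{equation}

\begin{lemma}\label{lW}
As $|k|\to\infty$, the functions $V_k-v_k$ converge locally uniformly to a
symmetric $C^1$ function $W$ on $\cT\times\cT$, and
\begin{equation}\label{varW}
\partial_XW(X,Y)=\kappa\big(\sigma_\infty(X,Y)-\sigma(X,X)\big).
\end{equation}
If $e^{-cV}$ is positive definite, then so is $e^{-cW}$.
\end{lemma}
\begin{proof}
By \eqref{var} and Lemma \ref{conv}, $\partial_XV_k$ converges locally uniformly
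to the right-hand side of \eqref{varW}. The relation $V_k(X,Y)=V_{-k}(Y,X)$ gives
the convergence of $\partial_YV_k$. The functions $V_k-v_k$ are real and vanish
at $(X_0,X_0)$, so they converge in $C^1_{\mathrm{loc}}$. The same relation shows
that the limit is symmetric.

Suppose that $e^{-cV}$ is positive definite. For $X_1,\dots,X_m\in\cT$ and
$\xi_1,\dots,\xi_m\in\bR$, put
\[
q_k:=\sum_{i,j}\xi_i\xi_je^{-c(V_k(X_i,X_j)-v_k)},\qquad
q_\infty:=\sum_{i,j}\xi_i\xi_je^{-cW(X_i,X_j)}=\lim_{|k|\to\infty}q_k.
\]
For every $n\geq1$,
\[
0\leq\sum_{l,l'=1}^n\sum_{i,j}\xi_i\xi_je^{-cV(T^lX_i,T^{l'}X_j)}
=\sum_{|k|<n}(n-|k|)e^{-cv_k}q_k.
\]
The sequence $v_k$ is bounded by \eqref{bdd}. If $q_\infty$ were negative, the
last sum would be at most $-\delta n^2+O(n)$ for some $\delta>0$. Hence
$q_\infty\geq0$.
\end{proof}

\begin{prop}\label{CS}
Assume that $e^{-cV}$ is positive definite for some $c>0$. Then
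$\sigma_\infty(X,Y)=\sigma_\infty(X,Y')$ for all $Z\in O$, all $Y,Y'\in L_Z$, and
\emph{all} $X\in\cT$.
\end{prop}
\begin{proof}
By \eqref{varW} and Proposition \ref{geod}, the differential of the real function
\[
F(X):=W(X,Y)-W(X,Y')
\]
vanishes at every point of $L_Z$. Thus $F(Y)=F(Y')$, which means that
\[
2W(Y,Y')=W(Y,Y)+W(Y',Y').
\]
By Lemma \ref{lW}, there are vectors $w_X$ in a real Hilbert space such that
$\langle w_X,w_{X'}\rangle=e^{-cW(X,X')}$ for all $X,X'\in\cT$. The identity
above is the case of equality in the Cauchy--Schwarz inequality for $w_Y$ and
$w_{Y'}$, so these two vectors are proportional. Taking the scalar product with
$w_X$ shows that $F$ is constant on the whole of $\cT$. Now apply \eqref{varW}.
\end{proof}

\section{Variation of the plumbing construction}

In this section we study the holomorphic functions which are constant on all the
curves $L_Z$. The underlying phenomenon is that the fuchsian accessory parameters
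at the punctures do not depend holomorphically on $Z$; compare \cite{ZT}.

Fix $Z\in O$. Let $z_\pm$ be the coordinates attached to $(Z,Z)$, and write
$X_\tau:=X(Z,Z,\tau)$. For $\psi\in Q(Z)$, denote by $\res_\pm\psi$ the
coefficient of $dz_\pm^2/z_\pm$ at $p_\pm$. We assume that $|t|<r^2/16$, so that
the compact set
\[
K:=Z\setminus\big(\{|z_+|<r/2\}\cup\{|z_-|<r/2\}\big)
\]
embeds in $X_\tau$. On the plumbing annulus we have
$(dz_+/z_+)^2=(dz_-/z_-)^2$, and every $\phi\in Q(X_\tau)$ has a Laurent
expansion
\begin{equation}\label{laur}
\phi=\Big(\beta_0+\sum_{n\geq1}\beta_n^+z_+^n+\sum_{n\geq1}\beta_n^-z_-^n\Big)
\Big(\frac{dz_+}{z_+}\Big)^2.
\end{equation}

\subsection{The first variation}

Deform the complex structure of $Z$ by $\varepsilon\mu$, where the Beltrami
differential $\mu$ vanishes on the disks $\{|z_\pm|<r\}$. At the same time,
replace the coordinates $z_\pm$ by
\[
z_\pm+\varepsilon a^\pm(z_\pm)+O(\varepsilon^2),\qquad
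a^\pm(z)=\sum_{n\geq1}a_n^\pm z^n,\quad |z|<r.
\]
Plumbing with the same $t$ gives a curve in $\cT$. Let $\dot X$ be its tangent
vector at $X_\tau$. The following formula is a form of Schiffer's variation; see
\cite{Wo13} for related computations.

\begin{lemma}\label{schif}
There is a universal constant $\kappa'\neq0$ such that, for all
$\phi\in Q(X_\tau)$,
\[
\langle\phi,\dot X\rangle=\int_K\phi\mu+\kappa'\Big((a_1^++a_1^-)\beta_0
+\sum_{n\geq1}\big(a_{n+1}^+\beta_n^-+a_{n+1}^-\beta_n^+\big)t^n\Big).
\]
\end{lemma}
\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ for $|z|\leq r/2$ and to $0$ for
$|z|\geq 3r/4$. Map $X_\tau$ to the deformed surface by the identity outside the
disks, and by matching the old coordinates with the new ones on
$X_\tau\setminus K$. In between, interpolate with $\chi$. To first order, the
Beltrami coefficient of this map is $\varepsilon$ times
\[
\mu-\bar\partial\big(\chi a^+\partial_{z_+}\big)
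-\bar\partial\big(\chi a^-\partial_{z_-}\big).
\]
By Stokes' formula, the pairings of the last two terms with $\phi$ are the same
universal multiple of the integrals of the $1$-forms
$\phi\cdot a^\pm\partial_{z_\pm}$ over the circles $|z_\pm|=r/2$. Substituting
$z_\mp=t/z_\pm$ in \eqref{laur}, we find that these integrals equal
$2\pi i\big(a_1^\pm\beta_0+\sum_{n\geq1}a_{n+1}^\pm\beta_n^\mp t^n\big)$.
\end{proof}

Each partial derivative of $X(Z,Z',\tau)$ at $Z'=Z$ is a vector $\dot X$ of this
kind, with data $\mu$, $a^\pm$ which do not depend on $\tau$:
\begin{itemize}
\item[(i)] For the derivative in $\tau$, take $\mu=0$, $a^+(z)=-2\pi iz$ and
$a^-=0$.
\item[(ii)] For the derivative in $Z$ in a direction $\zeta$, take for $\mu$ a
representative of $\zeta$ which vanishes on the disks, and for $a^\pm$ the
resulting variations of $z_\pm$. Such a representative exists because a nonzero
element of $Q(Z)$ cannot vanish on an open set.
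\item[(iii)] For the derivative in $\overline{Z'}$, only the coordinates $z_\pm$
vary, so $\mu=0$.
\end{itemize}

\begin{lemma}\label{acc}
For every $\psi\in Q(Z)$ there is a variation of type \textup{(iii)} with
$a_2^+=\res_+\psi$ and $a_2^-=\res_-\psi$.
\end{lemma}
\begin{proof}
By (B2) for the surface $R$, some variation of $\overline{Z'}$ changes the
projective structure of $Z$ by $\varepsilon\psi+O(\varepsilon^2)$. Near a
puncture, the projective coordinate $u=(2\pi i)^{-1}\log z$ changes by
$\varepsilon\dot u$, where $\dot u=(2\pi i)^{-1}\sum_{n\geq1}a_nz^{n-1}$. The
linearized Schwarzian derivative is the third derivative. Hence
\[
\psi=\frac{d^3\dot u}{du^3}\,du^2
=\sum_{n\geq2}(n-1)^3a_nz^{n-1}\Big(\frac{dz}{z}\Big)^2,
\]
and the coefficient of $dz^2/z$ is $a_2$.
\end{proof}

\subsection{Holomorphic functions constant on the curves $L_Z$}

Filling in the punctures defines a holomorphic submersion $\varpi$ from $\cT_R$
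to the Teichm\"uller space of the closed surface of genus $g-1$. Its fibers have
complex dimension $2$ if $g\geq3$, and $1$ if $g=2$. The covectors pulled back by
$\varpi$ are the elements of $Q(Z)$ without poles.

\begin{prop}\label{few}
Let $h$ be a holomorphic function on $\cT$ which takes a constant value $h_0(Z)$
on $L_Z$, for every $Z\in O$. Then $h_0$ is locally constant on the fibers of
$\varpi$ in $O$.
\end{prop}
\begin{proof}
For every $\tau$ we have $h_0(Z)=h(X(Z,Z,\tau))$. Thus $h_0$ is smooth, and
$\partial h_0$ and $\bar\partial h_0$ are the derivatives of $h(X(Z,Z',\tau))$ in
$Z$ and in $\overline{Z'}$, taken at $Z'=Z$. They do not depend on $\tau$.

Fix $Z$. Let $\phi_\tau\in Q(X_\tau)$ be the differential of $h$ at $X_\tau$,
with Laurent coefficients $\beta_0$, $\beta_n^\pm$ depending on $\tau$. Since $h$
is constant on $L_Z$, Lemma \ref{schif} in case (i) gives $\beta_0=0$. Let
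$m_\tau$ be the maximum of $|\phi_\tau|$ on $K$, for a fixed metric on $Z$. The
Cauchy estimates on the circles $|z_\pm|=r/2$ give
\begin{equation}\label{cauchy}
|\beta_n^\pm|\leq Cm_\tau(2/r)^n,\qquad |a_n^\pm|\leq C(2/r)^n,
\end{equation}
with $C$ independent of $\tau$ and $n$. Therefore, for a fixed variation of type
(ii) or (iii),
\begin{equation}\label{exp}
\langle\phi_\tau,\dot X\rangle=\int_K\phi_\tau\mu
+\kappa't\big(a_2^+\beta_1^-+a_2^-\beta_1^+\big)+O(m_\tau|t|^2).
\end{equation}

Let $\im\tau\to\infty$. By the maximum principle, the series in \eqref{laur} is
$O(m_\tau)$ on $X_\tau\setminus K$. By \eqref{cauchy} and $\beta_0=0$, it is
$O(m_\tau|z_\pm|)$ on the part where $|z_\mp|\leq|z_\pm|\leq r/4$. So from every
sequence of differentials $\phi_\tau/\max(1,m_\tau)$ we can extract a subsequence
which converges locally uniformly on $Z$, and the limit has at most simple poles.

Suppose that $m_\tau\to\infty$ along some sequence. Such a limit is then a
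nonzero element of $Q(Z)$. But the left-hand side of \eqref{exp} does not depend
on $\tau$. Dividing \eqref{exp} by $m_\tau$ in case (ii), we see that the limit
annihilates every tangent vector $\zeta$, which is absurd. Hence $m_\tau$ stays
bounded. Now \eqref{exp} in case (ii) identifies every subsequential limit of
$\phi_\tau$ with
\[
\phi_0:=\partial h_0\in Q(Z).
\]
In particular $\beta_1^\pm\to\res_\pm\phi_0$.

In case (iii), the left-hand side of \eqref{exp} is independent of $\tau$, while
the right-hand side is $O(|t|)$. So it vanishes, that is, $\bar\partial h_0=0$.
Divide \eqref{exp} by $t$, pass to the limit, and use Lemma \ref{acc}. This gives
\begin{equation}\label{bil}
\res_+\psi\,\res_-\phi_0+\res_-\psi\,\res_+\phi_0=0
\qquad\text{for all }\psi\in Q(Z).
\end{equation}
Taking $\psi=\phi_0$ shows that one of the two residues of $\phi_0$ vanishes, say
$\res_+\phi_0=0$. Since $R$ has positive genus and two punctures, the
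Riemann--Roch theorem provides $\psi\in Q(Z)$ with $\res_+\psi\neq0$. Then
\eqref{bil} gives $\res_-\phi_0=0$ as well. Thus $dh_0=\phi_0$ has no poles, so
it vanishes on the tangent space to the fiber of $\varpi$ through $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $e^{-cV}$ is positive definite for some $c>0$. For
$\alpha\in\pi_1(R)$, define
\[
\Theta_\alpha(X,Y):=\tr^2\rho_\infty(X,Y)(\alpha).
\]
This function is sesquiholomorphic by Lemma \ref{conv}. The twist $T$ fixes the
conjugacy class of $\alpha$, so
\[
\tr^2\rho(X,T^kY)(\alpha)=\tr^2\rho(T^{-k}X,Y)(\alpha)
=\overline{\tr^2\rho(Y,T^{-k}X)(\alpha)}.
\]
In the limit $k\to\infty$ we get
\begin{equation}\label{herm}
\Theta_\alpha(X,Y)=\overline{\Theta_\alpha(Y,X)}.
\end{equation}

By Proposition \ref{CS}, $\Theta_\alpha$ is constant in its second variable along
each curve $L_Z$. By \eqref{herm}, the same is true in the first variable. Hence
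Proposition \ref{few} applies to $h=\Theta_\alpha(\cdot,Y)$, for every $Y\in\cT$.

Choose distinct points $Z_1,Z_2\in O$ which are joined by a path in $O$ inside a
fiber of $\varpi$, and choose $X_i\in L_{Z_i}$. Then
$\Theta_\alpha(X_1,Y)=\Theta_\alpha(X_2,Y)$ for all $Y$, and so
\[
\Theta_\alpha(X_1,X_1)=\Theta_\alpha(X_2,X_1)
=\overline{\Theta_\alpha(X_1,X_2)}=\overline{\Theta_\alpha(X_2,X_2)}.
\]
By Proposition \ref{geod}, $\Theta_\alpha(X_i,X_i)$ is the squared trace of
$\alpha$ in the fuchsian group $\Gamma(Z_i,Z_i)$, a real number. It follows that
$Z_1$ and $Z_2$ have the same marked length spectrum. Thus $Z_1=Z_2$, a
contradiction.\qed

\begin{remark}
By Schoenberg's theorem, $V$ is not a kernel of negative type: it cannot be
written as $\|f(X)-f(Y)\|^2$ for any map $f$ from $\cT$ to a Hilbert space,
holomorphic or not. Our proof gives no bound on the size $m$ of the matrix in
Theorem \ref{main}.
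\end{remark}

\section{Proof of Theorem \ref{imm}}

We use Calabi's extension theorem \cite{Cal} (see also \cite{LZ}). It states that
a K\"ahler immersion into $\CP^\infty$, defined on a connected open subset of a
connected and simply connected real-analytic K\"ahler manifold, extends to the
whole manifold.

Suppose that some open subset of $(\cT,\lambda g_\WP)$ has a K\"ahler immersion
into $\CP^N\subset\CP^\infty$. We then get a holomorphic map $\cT\to\CP^\infty$
whose local holomorphic lifts $f$ to $\ell^2$ satisfy
$i\partial\bar\partial\log\|f\|^2=c\omega$, for some $c>0$. On a small ball,
apply Lemma \ref{dia} to $\Phi(X,Y)=\log\langle f(X),f(Y)\rangle$. We obtain
\[
e^{-cV(X,Y)}=\frac{|\langle f(X),f(Y)\rangle|^2}{\|f(X)\|^2\|f(Y)\|^2}.
\]
The right-hand side does not depend on the lifts. Both sides are real-analytic on
$\cT\times\cT$, so they agree everywhere. The right-hand side is the
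Hilbert--Schmidt scalar product of the orthogonal projections onto the lines
$\bC f(X)$ and $\bC f(Y)$. It is therefore positive definite, in contradiction
with Theorem \ref{main}.

Each of the other targets has, after rescaling, a K\"ahler immersion into
$\CP^\infty$. For $\bC^N$ and for the ball $\CH^N$, use the maps
\[
z\longmapsto\bigoplus_{n\geq0}\frac{z^{\otimes n}}{\sqrt{n!}},\qquad
z\longmapsto\bigoplus_{n\geq0}z^{\otimes n},
\]
whose squared norms are $e^{\|z\|^2}$ and $(1-\|z\|^2)^{-1}$. For Bergman metrics
this is a theorem of Kobayashi \cite{Ko}. For $\cT_0(1)$, Takhtajan and Teo
\cite{TT06} proved that the Grunsky operator $B$ defines a holomorphic map into
the Hilbert--Schmidt operators of operator norm less than $1$, and that
$-\log\det(I-BB^*)$ is a potential for a positive multiple of the
Weil--Petersson metric. The map $B\mapsto\bigoplus_{n\geq0}\mathrm{Sym}^nB$ has
squared Hilbert--Schmidt norm $\det(I-BB^*)^{-1}$, so it provides the required
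immersion.\qed

\section{Proof of Theorem \ref{indef}}

Suppose that $i\partial\bar\partial\log\mathfrak h(f,f)=c\omega$, where $c\neq0$
has either sign. By Lemma \ref{dia}, for $X,Y$ in a small ball,
\[
e^{-cV(X,Y)}=\frac{|\mathfrak h(f(X),f(Y))|^2}
{\mathfrak h(f(X),f(X))\,\mathfrak h(f(Y),f(Y))}.
\]
This kernel has rank at most $N^2$. Hence the determinants
$\det\big(e^{-cV(X_i,Y_j)}\big)$ of size $N^2+1$ vanish on an open set, and by
real-analyticity they vanish identically. So the functions
$e_Y:=e^{-cV(\cdot,Y)}$, $Y\in\cT$, span a finite-dimensional space $E$.

The twist acts on $E$ by an invertible linear map $A$ with $Ae_Y=e_{TY}$. By
\eqref{bdd}, the group $\{A^k;\ k\in\bZ\}$ is bounded. Its closure is therefore
compact, and $A^{k_j}$ tends to the identity along some sequence $k_j\to\infty$.
Then $V_{k_j}\to V$ pointwise, and in particular $v_{k_j}\to0$. Lemma \ref{lW}
gives $W=V$, so $\sigma_\infty=\sigma$ by \eqref{var} and \eqref{varW}. By Lemma
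\ref{conv} we get $\sigma(X,TY)=\sigma(X,Y)$. Since $TY\neq Y$, this contradicts
the injectivity of the Bers embedding.\qed

\end{document}
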